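\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Res}{Res}

\title{Complete intersection surfaces of small genus with maximal Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every deformation class of complete intersection surfaces of general type with $p_g\le 13$ contains a surface of maximal Picard number. The new case is the intersection of two cubics in $\PP^4$. We also settle the case of a quadric and a sextic, and we reach Picard number $223$, out of a possible $232$, in the deformation class of the octic in $\PP^3$.
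\end{abstract}

\maketitle

\section{Introduction}

The Picard number of a smooth complex projective surface $S$ satisfies $\rho(S)\le h^{1,1}(S)$. We call $S$ \emph{maximal} if equality holds. For surfaces of general type with $p_g>0$, it is usually unknown whether a given deformation class contains a maximal surface \cite[Section 2]{Sch15}. Persson \cite{Per} found such surfaces among Horikawa surfaces and double planes. Beauville \cite[Section 6.5]{Bea} singles out complete intersections as the most natural test case, and asks the question in three forms: for smooth complete intersections, for minimal resolutions of complete intersections with rational double points, and for arbitrary surfaces in the same deformation class.

His list of known examples covers four types. They are the Fermat sextic, Sch\"utt's quintic with four $A_9$ singularities \cite{Sch11}, a nodal quotient of the Fermat sextic of type $(2,2,3)$, and the surface of cuboids, of type $(2,2,2,2)$, which was treated by Stoll and Testa \cite{ST}. Later, Rito, Roulleau and Sarti \cite{RRS} found a nodal example of type $(2,4)$. To our knowledge these are the only types for which the question has been answered. In particular, one of the five types of canonically embedded complete intersections has been missing, namely $(3,3)$.

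We supply this case and one more. Our main result is the following.

\begin{thm}\label{mainthm}
The complete intersections
\begin{align}
x^3+y^3+z^3&=u^3+2v^3, & xyz&=uv^2,\label{eq33}\\
x_0^6-x_1^6-x_2^6+x_3^6&=z^6, & x_0x_3&=x_1x_2\label{eq26}
\end{align}
in $\PP^4$ have only rational double points. Their minimal resolutions are maximal, with Picard numbers $51$ and $202$. Consequently, every smooth complete intersection surface of general type with $p_g\le13$, or of type $(2,6)$, is deformation equivalent to a maximal surface.
\end{thm}

For surfaces of degree at least $7$ in $\PP^3$ we fall short of a maximal example. The best that we prove there concerns degree $8$, where $h^{1,1}=232$.

\begin{thm}\label{octic}
There is a surface with Picard number $223$ that is deformation equivalent to a smooth octic in $\PP^3$.
\end{thm}

We do not settle the smooth form of the question either. For smooth quintics, the record of $41$ due to Rams and Sch\"utt \cite{RS} was recently raised to $43$ by Yu and Zhu \cite{YZ}, while $h^{1,1}=45$.

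Our method is to split the holomorphic $2$-forms into eigenspaces for a group of diagonal automorphisms, as Shioda \cite{Shi} does for Delsarte surfaces, and to study each eigenspace on a quotient surface. For \eqref{eq33}, three of the five forms come from surfaces dominated by a product of Fermat curves. The other two come from an elliptic surface whose fibres and zero section already span $H^{1,1}$. The criteria for maximality that we use are from \cite{Bea}, and the degeneration of octics to cyclic covers of a quadric goes back to Mori \cite{Mor}.

Section \ref{backgrnd} recalls facts about Hodge structures and complete intersections. Section \ref{maximal} gives the criteria for maximality and reduces the theorems to three examples, which are worked out in Section \ref{examples}. Section \ref{tables} tabulates the results.

\section{Background Material}\label{backgrnd}

\subsection{Hodge structures}\label{hodge}
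Let $H$ be a polarizable rational Hodge structure of weight $2$. Its \emph{defect} is
\[
\delta(H)=\dim_\C H^{1,1}-\dim_\Q(H\cap H^{1,1})\ge0 .
\]
The defect is additive on direct sums. Every sub-Hodge structure $H'\subset H$ is a direct summand, so $\delta(H')\le\delta(H)$.

For a smooth projective surface $S$ we put $\delta(S)=\delta(H^2(S,\Q))$. By the Lefschetz $(1,1)$ theorem this equals $h^{1,1}(S)-\rho(S)$. It is unchanged by blowing up, so it depends only on the function field of $S$. The surface $S$ is maximal if and only if $H^{2,0}(S)\oplus H^{0,2}(S)$ is defined over $\Q$ \cite[Proposition 1]{Bea}.

Suppose that a finite group $A$ acts on $S$, and let $S'$ be a resolution of $S/A$. Since $S/A$ has quotient singularities, $H^2(S',\Q)$ is the direct sum of $H^2(S,\Q)^A$ and the span of the exceptional curves. Hence
\begin{equation}\label{quotient}
H^{2,0}(S')=H^{2,0}(S)^A,\qquad \delta(S')=\delta\big(H^2(S,\Q)^A\big).
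\end{equation}

Finally, let $E$ be an elliptic curve. The Hodge structure $H^1(E,\Q)^{\otimes2}$ has $h^{1,1}=2$, and its Hodge classes form a copy of $\operatorname{End}(E)\otimes\Q$. So its defect is $0$ if $E$ has complex multiplication, and $1$ otherwise.

\subsection{Complete intersections}\label{ci}
Let $X\subset\PP^{r+2}$ be a complete intersection of type $(d_1,\dots,d_r)$, with all $d_i\ge2$. Assume that $X$ has at most rational double points, and let $\widetilde X$ be its minimal resolution. Put $k=\sum(d_i-1)-3$. Then $K_{\widetilde X}$ is the pull-back of $\OO_X(k)$, and the Poincar\'e residue identifies $H^0(X,\OO_X(k))$ with $H^{2,0}(\widetilde X)$. The surface $\widetilde X$ is regular, so Noether's formula gives
\begin{equation}\label{noether}
h^{1,1}(\widetilde X)=10(1+p_g)-K^2,\qquad K^2=k^2d_1\cdots d_r .
\end{equation}

Small deformations of rational double points are again rational double points or smooth. We will use the theorem of Brieskorn and Tjurina on simultaneous resolution.

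\begin{thm}[see \cite{Art}]\label{simres}
Consider a flat proper family of surfaces over a disc whose fibres have at most rational double points. After shrinking the disc and making a finite base change, the minimal resolutions of the fibres form a smooth proper family.
\end{thm}

In particular, $\widetilde X$ is deformation equivalent to the smooth complete intersections of the same type.

\section{Maximal Picard Number}\label{maximal}

\subsection{Two criteria}

\begin{lem}[{cf.\ \cite[Proposition 2]{Bea}}]\label{span}
Let $\pi_i\colon S\dashrightarrow S_i$ be finitely many dominant rational maps of smooth projective surfaces. If each $S_i$ is maximal and the spaces $\pi_i^*H^{2,0}(S_i)$ span $H^{2,0}(S)$, then $S$ is maximal.
\end{lem}

\begin{proof}
After blowing up $S$ we may assume that the $\pi_i$ are morphisms. Then $H^{2,0}(S)\oplus H^{0,2}(S)$ is the sum of the subspaces $\pi_i^*\big(H^{2,0}(S_i)\oplus H^{0,2}(S_i)\big)$, and each of these is defined over $\Q$.
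\end{proof}

\begin{lem}\label{fermat}
Let $S$ be a smooth projective surface. Suppose that $\C(S)$ is generated over a rational function field $\C(p,q)$ by elements whose sixth powers are monomials in $p$, $1-p$, $q$ and $1-q$. Then $S$ is maximal.
\end{lem}

\begin{proof}
The field $\C(S)$ embeds in
\[
\C\big(p^{1/6},(1-p)^{1/6},q^{1/6},(1-q)^{1/6}\big).
\]
This is the function field of $F\times F$, where $F$ is the Fermat curve of degree $6$. The Jacobian of $F$ is isogenous to the tenth power of $\C/\Z[e^{2\pi i/3}]$ \cite[Proposition 7]{Bea}. So $F\times F$ is maximal, by the K\"unneth formula and Section \ref{hodge}. A surface dominated by a maximal surface is maximal \cite[Proposition 2(a)]{Bea}.
\end{proof}

\subsection{Main Theorem}

\begin{proof}[Proof of Theorems \ref{mainthm} and \ref{octic}]
The statements about \eqref{eq33} and \eqref{eq26} are proved in Examples \ref{ex33} and \ref{ex26}. Theorem \ref{octic} is proved in Example \ref{ex8}.

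It remains to list the types with $k\ge1$ and $p_g\le13$. The types with $k=1$ are
\[
(5),\quad(2,4),\quad(3,3),\quad(2,2,3),\quad(2,2,2,2).
\]
Let $k\ge2$. If $r=1$, then $p_g=10$ for the sextic and $p_g\ge20$ in higher degree. If $r\ge2$, then at most $r-1$ of the equations are quadrics unless $r\ge5$. In either case
\[
p_g\ge h^0(\OO_X(2))=\binom{r+4}{2}-\#\{i:d_i=2\}\ge14 .
\]
So the only further type is $(6)$.

For each of these six types, and for $(2,6)$, Table \ref{tab} lists a complete intersection with at most rational double points whose minimal resolution is maximal. We conclude by Theorem \ref{simres}.
\end{proof}

\section{Examples}\label{examples}

\begin{ex}\label{ex33}
Let $X$ be the surface \eqref{eq33}, defined by
\[
F_1=x^3+y^3+z^3-u^3-2v^3,\qquad F_2=xyz-uv^2 .
\]
In the chart $v=1$ we have $u=xyz$. There $X$ is the hypersurface
\begin{equation}\label{affine}
a+b+c=abc+2,\qquad\text{where } a=x^3,\ b=y^3,\ c=z^3 .
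\end{equation}

\medskip\noindent\emph{Singularities.}
The cubic $F_1=0$ is smooth. So at a singular point of $X$ we have $\lambda\nabla F_1=3\nabla F_2$ for some $\lambda\in\C$, that is,
\[
\lambda x^2=yz,\quad \lambda y^2=zx,\quad \lambda z^2=xy,\quad \lambda u^2=v^2,\quad \lambda v^2=uv .
\]

If $\lambda=0$, then $v$ and two of $x,y,z$ vanish. This gives nine points: $[1:0:0:u:0]$ with $u^3=1$, and their images under permutations of $x,y,z$. At such a point, $y,z,v$ are local coordinates on $F_1=0$, and $X$ is given by $yz=uv^2$ with $u$ a unit. So these points are nodes.

Suppose $\lambda\neq0$. If one of $x,y,z$ vanishes, then all three do, and $F_1=F_2=0$ forces $u=v=0$. So $xyz=uv^2\neq0$. Multiplying the five equations by $x,y,z,u,v$ respectively gives $x^3=y^3=z^3=u^3=v^3$. These are the $27$ points of \eqref{affine} with $a=b=c=1$. In the local coordinates $\alpha=1-a$, $\beta=1-b$, $\gamma=1-c$, equation \eqref{affine} reads
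\[
\alpha\beta+\beta\gamma+\gamma\alpha=\alpha\beta\gamma .
\]
The quadratic form on the left is non-degenerate, so these points are nodes too.

Thus $X$ has $36$ nodes and no other singularities. It is connected and normal, hence irreducible.

\medskip\noindent\emph{Holomorphic forms.}
By Section \ref{ci}, the space $H^{2,0}(\widetilde X)$ has the basis
\[
\omega,\quad u\omega,\quad x\omega,\quad y\omega,\quad z\omega,
\qquad\text{where }\ \omega=\Res\frac{dx\wedge dy\wedge dz}{a+b+c-abc-2}.
\]
The group $\mu_3^3$ acts faithfully on $X$ by multiplying $x,y,z,u,v$ by $\zeta_1,\zeta_2,\zeta_3,\zeta_1\zeta_2\zeta_3,1$, and the action lifts to $\widetilde X$. The field $L=\C(a,b,c)$ is fixed, and $[\C(X):L]\le27$. So $L$ is the fixed field.

Consider the characters $\chi_0=\zeta_1\zeta_2\zeta_3$ and $\chi_j=\zeta_j\chi_0$ for $j=1,2,3$. Let $S_j$ be a resolution of $\widetilde X/\ker\chi_j$. The five forms above transform by $\chi_0,\chi_0^2,\chi_1,\chi_2,\chi_3$. By \eqref{quotient}, the first two come from $S_0$, and the other three come from $S_1,S_2,S_3$. The last three surfaces are birational to each other by symmetry. By Lemma \ref{span}, it suffices to show that $S_1$ and $S_0$ are maximal.

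\medskip\noindent\emph{The surface $S_1$.}
The function $m=x^2yz$ transforms by $\chi_1$, so $\C(S_1)=L(m)$. Put $p=ab$ and $q=ac$. Multiplying \eqref{affine} by $a$ gives $a^2+p+q=pq+2a$. Therefore
\[
(1-a)^2=(1-p)(1-q),\qquad m^3=pq .
\]
Since $b=p/a$ and $c=q/a$, the field $\C(S_1)$ is generated over $\C(p,q)$ by $1-a$ and $m$. In particular it is algebraic over $\C(p,q)$, so $p$ and $q$ are algebraically independent. By Lemma \ref{fermat}, $S_1$ is maximal.

\medskip\noindent\emph{The surface $S_0$.}
Here $\C(S_0)=L(u)$, with
\[
a+b+c=u^3+2,\qquad abc=u^3 .
\]
Put $\xi=-ab$ and $\eta=a^2b$. Then $a=-\eta/\xi$ and $b=\xi^2/\eta$, so $\C(S_0)=\C(u,\xi,\eta)$. The relation $ab(u^3+2-a-b)=u^3$ becomes
\[
\eta^2+(u^3+2)\xi\eta+u^3\eta=\xi^3 .
\]
We may therefore replace $S_0$ by the relatively minimal elliptic surface over the $u$-line with this Weierstrass equation. Its invariants are
\[
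\Delta=u^9\big((u^3+2)^3-27u^3\big)=u^9(u^3-1)^2(u^3+8),
\qquad
c_4=(u^3+2)\big((u^3+2)^3-24u^3\big).
\]
They have no common zero. So the singular fibres over finite $u$ are one $I_9$, three $I_2$ and three $I_1$.

In the coordinate $w=1/u$, rescaling $\xi$ by $w^6$ and $\eta$ by $w^9$ gives
\[
\eta^2+(1+2w^3)\xi\eta+w^6\eta=\xi^3 ,
\]
which has a fibre of type $I_{18}$ at $w=0$.

The Euler number is thus $36$. Hence $\chi(\OO_{S_0})=3$ and $h^{1,1}(S_0)=30$. The zero section, a general fibre and the fibre components that miss the zero section are independent in the N\'eron--Severi group. Therefore
\[
\rho(S_0)\ge2+8+3+17=30,
\]
and $S_0$ is maximal.

\medskip
It follows that $\widetilde X$ is maximal. Since $p_g=5$ and $K^2=9$, formula \eqref{noether} gives $\rho(\widetilde X)=51$.
\end{ex}

In the remaining examples we identify the quadric $Q=\{x_0x_3=x_1x_2\}\subset\PP^3$ with $\PP^1\times\PP^1$ by
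\[
[x_0:x_1:x_2:x_3]=[s_0t_0:s_0t_1:s_1t_0:s_1t_1].
\]
We use the affine coordinates $s=s_1/s_0$ and $t=t_1/t_0$.

\begin{ex}\label{ex26}
Let $X$ be the surface \eqref{eq26}. It is the cyclic cover
\[
z^6=(s_0^6-s_1^6)(t_0^6-t_1^6)
\]
of $Q$, branched along six lines of each ruling. Its singular points are the $36$ points of type $A_5$ over the crossings of these lines.

Put $p=s^6$ and $q=t^6$. In the chart $x_0=1$, the field $\C(X)$ is generated over $\C(p,q)$ by $s$, $t$ and $z$, where $z^6=(1-p)(1-q)$. So $\widetilde X$ is maximal by Lemma \ref{fermat}. Here $k=3$, $p_g=35-5=30$ and $K^2=108$, so $\rho(\widetilde X)=202$.
\end{ex}

\begin{ex}\label{ex8}
Let $f(s)=s^8+14s^4+1$. Its homogenization is invariant under the binary octahedral group. Choose an octic form $\Phi(x_0,\dots,x_3)$ that restricts to $f(s)f(t)$ on $Q$. In $\PP(1,1,1,1,2)$, with $y$ of weight $2$, consider the surfaces
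\[
X_\varepsilon\colon\qquad x_0x_3-x_1x_2=\varepsilon y,\qquad y^4=\Phi .
\]
They avoid the singular point of the ambient space, and they form a flat family.

The surface $X_0$ is a cyclic cover of $Q$ of degree $4$, branched along eight lines of each ruling. Its singularities are $64$ points of type $A_3$. For $\varepsilon\neq0$ we can eliminate $y$, so $X_\varepsilon$ is an octic in $\PP^3$, with at most rational double points when $\varepsilon$ is small. By Theorem \ref{simres}, $\widetilde X_0$ is deformation equivalent to a smooth octic. In particular $h^{1,1}(\widetilde X_0)=232$. We will show that $\delta(\widetilde X_0)=9$.

Let $C$ be the smooth projective curve $y^4=f(s)$, of genus $9$, and let $\sigma(s,y)=(s,iy)$. A basis of its holomorphic forms is
\begin{equation}\label{forms}
\frac{ds}{y},\qquad \frac{s^j\,ds}{y^2}\quad(0\le j\le2),\qquad \frac{s^j\,ds}{y^3}\quad(0\le j\le4).
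\end{equation}
Thus $H^1(C,\Q)=M\oplus N$, where $M$ has rank $12$ with $\sigma^2=-1$, and $N$ has rank $6$ with $\sigma=-1$.

The map $\big((s,y),(t,y')\big)\mapsto(s,t,yy')$ shows that $X_0$ is birational to $(C\times C)/A$, where $A$ is generated by $(\sigma,\sigma^{-1})$. There are no $A$-invariants in $M\otimes N$ or $N\otimes M$, and $A$ acts trivially on $N\otimes N$. By \eqref{quotient} and the K\"unneth formula,
\begin{equation}\label{sum}
\delta(\widetilde X_0)=\delta\big((M\otimes M)^A\big)+\delta(N\otimes N).
\end{equation}

\medskip\noindent\emph{The summand $M$.}
Put $g=s(s^4-1)$ and $h=s^{12}-33s^8-33s^4+1$. Klein's octahedral identity $h^2=f^3-108g^4$ gives a non-constant map
\[
\varphi\colon C\to E_0=\{\eta^2=1-108\xi^4\},\qquad (\xi,\eta)=(g/y^3,\ h/y^6).
\]
It intertwines $\sigma$ with the automorphism $(\xi,\eta)\mapsto(i\xi,-\eta)$, which multiplies $d\xi/\eta$ by $-i$. So $E_0\cong\C/\Z[i]$. By \eqref{forms}, $\varphi^*(d\xi/\eta)$ is a nonzero multiple of $ds/y$.

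Let $M'$ be the orthogonal complement of $\varphi^*H^1(E_0,\Q)$ in $M$. It is stable under $\sigma$, and by \eqref{forms}, $\sigma$ acts on $M'^{1,0}$ as the scalar $i$. So the Hodge decomposition of $M'$ is its decomposition into eigenspaces of $\sigma$. Every $\Q[\sigma]$-line in $M'$ is then a sub-Hodge structure isomorphic to $H^1(E_0,\Q)$. Hence $M\cong H^1(E_0,\Q)^6$, and the first term of \eqref{sum} is $0$.

\medskip\noindent\emph{The summand $N$.}
We have $N=H^1(D,\Q)$, where $D$ is the curve $w^2=f(s)$ of genus $3$. The binary octahedral group acts on $D$. Its action on $H^{1,0}(D)$ is the irreducible representation on binary quadratic forms. Setting $\tau=s^2$ maps $D$ onto the elliptic curve
\[
E\colon\quad w^2=\tau^4+14\tau^2+1 .
\]
By irreducibility, the translates of the image of $H^1(E,\Q)$ span $N$. So $N\cong H^1(E,\Q)^3$.

The quartic defining $E$ has invariants $I=208$ and $J=-4480$. Therefore
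\[
j(E)=1728\cdot\frac{4I^3}{4I^3-J^2}=\frac{35152}{9}.
\]
This is not an algebraic integer, so $E$ has no complex multiplication. Hence the second term of \eqref{sum} is $3\cdot3=9$.

\medskip
We conclude that $\rho(\widetilde X_0)=232-9=223$.
\end{ex}

\section{Tables}\label{tables}

Table \ref{tab} lists the surfaces used above. In the first seven rows the surface is a complete intersection of the given type, and its minimal resolution is maximal. In the last row it is a degeneration of octics, and its minimal resolution is not maximal.

\begin{table}[h]
\centering
\begin{tabular}{@{}lrrrlrl@{}}\toprule
Type & $K^2$ & $p_g$ & $h^{1,1}$ & Singularities & $\rho$ & Reference\\ \midrule
$(5)$ & 5 & 4 & 45 & $4A_9$ & 45 & \cite{Sch11}\\
$(2,4)$ & 8 & 5 & 52 & $40A_1$ & 52 & \cite[Theorem 19]{RRS}\\
$(3,3)$ & 9 & 5 & 51 & $36A_1$ & 51 & Example \ref{ex33}\\
$(2,2,3)$ & 12 & 6 & 58 & $12A_1$ & 58 & \cite[Section 4]{Bea}\\
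$(2,2,2,2)$ & 16 & 7 & 64 & $48A_1$ & 64 & \cite{ST}\\
$(6)$ & 24 & 10 & 86 & none & 86 & \cite[Corollary 1]{Bea}\\
$(2,6)$ & 108 & 30 & 202 & $36A_5$ & 202 & Example \ref{ex26}\\ \midrule
$(8)$ & 128 & 35 & 232 & $64A_3$ & 223 & Example \ref{ex8}\\ \bottomrule
\end{tabular}
\caption{Picard numbers in deformation classes of complete intersections}\label{tab}
\end{table}

\begin{thebibliography}{99}

\bibitem{Art} M.~Artin, \emph{Algebraic construction of Brieskorn's resolutions}, J. Algebra \textbf{29} (1974), 330--348.

\bibitem{Bea} A.~Beauville, \emph{Some surfaces with maximal Picard number}, J. \'Ec. polytech. Math. \textbf{1} (2014), 101--116. Numbering as in arXiv:1310.3402.

\bibitem{Mor} S.~Mori, \emph{On a generalization of complete intersections}, J. Math. Kyoto Univ. \textbf{15} (1975), 619--646.

\bibitem{Per} U.~Persson, \emph{Horikawa surfaces with maximal Picard numbers}, Math. Ann. \textbf{259} (1982), 287--312.

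\bibitem{RS} S.~Rams and M.~Sch\"utt, \emph{The Barth quintic surface has Picard number 41}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{13} (2014), 533--549.

\bibitem{RRS} C.~Rito, X.~Roulleau and A.~Sarti, \emph{Explicit Schoen surfaces}, arXiv:1609.02235.

\bibitem{Sch11} M.~Sch\"utt, \emph{Quintic surfaces with maximum and other Picard numbers}, J. Math. Soc. Japan \textbf{63} (2011), 1187--1201.

\bibitem{Sch15} M.~Sch\"utt, \emph{Picard numbers of quintic surfaces}, arXiv:1308.2525.

\bibitem{Shi} T.~Shioda, \emph{An explicit algorithm for computing the Picard number of certain algebraic surfaces}, Amer. J. Math. \textbf{108} (1986), 415--432.

\bibitem{ST} M.~Stoll and D.~Testa, \emph{The surface parametrizing cuboids}, arXiv:1009.0388.

\bibitem{YZ} X.~Yu and Z.~Zhu, \emph{A smooth quintic surface with 85 lines and Picard number 43}, arXiv:2609.26862.

\end{thebibliography}

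\end{document}
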